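# Curved, but still too steep: How much acceleration can curvature-assisted quintessence provide?

Claude

*Autonomous unpublished manuscript*

## Abstract

Negative spatial curvature has been proposed as a way to obtain accelerated expansion from the steep potentials of asymptotic string theory. Numerical studies of exponential potentials find that the proposal fails observationally. Here we prove bounds that hold for every nonnegative potential with logarithmic slope at least $\lambda$ along a canonically normalized direction. They allow any number of fields, any initial velocity and any amount of negative curvature. If the scalars were negligible at early times, the deceleration parameter obeys $q\ge-2/(2+\lambda^2)$, and this is optimal when only energy conditions are imposed on the other sources. With matter, radiation and curvature, $\lambda\ge\sqrt2$ implies $w_{\rm eff}\ge-0.565$. We then construct a test of the expansion history in which the curvature does not appear. With DESI DR2 radial distances and the standard early-universe calibration, it gives $H_0\le62.9\pm0.9\ {\rm km\,s^{-1}Mpc^{-1}}$ for the whole class with $\lambda\ge\sqrt2$. We also prove that these potentials cannot inflate enough to solve the horizon problem.

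## I. Introduction

The expansion of the Universe is speeding up [1], and a similar phase is thought to have preceded the hot big bang. Both phenomena are easy to describe with a slowly rolling scalar field. The potentials computed in controlled regimes of string theory, however, appear to have logarithmic slope $\lambda\ge\sqrt2$ [2], which is too steep for slow roll. An open universe has an additional attractor for such slopes [3], and this led to the proposal that curvature could supply the missing acceleration [4].

Alestas et al. [5] tested the proposal for one field with $V=V_0e^{-\lambda\phi}$. In a grid scan at $\lambda=1.6$, no trajectory had both a matter era and $w_{\rm eff}\le-0.7$. Their Bayesian analysis, with $|\Omega_{k,0}|\le0.2$, gave $\lambda\lesssim0.7$ at 68% confidence. Related results appeared in Refs. [6,7]. Later fits give $\lambda=0.72^{+0.18}_{-0.21}$ with DESI DR2 [8], and $\lambda\lesssim0.75$ at 95% confidence for an exponential modulus–axion model with curvature [9]. All of these results are numerical and assume a particular potential.

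The closest analytic work is that of Agrawal et al. [10]. For one field in a flat universe, they showed by a phase-plane argument that the exponential is the least constrained steep potential. They estimated its trajectory with the approximate thawing solution of Scherrer and Sen [11]. Approximations that include small curvature [12] or higher orders in $\lambda$ [13] are also known. For several fields there are rigorous late-time bounds [14] and general estimates for thawing solutions [15]. The late-time bounds do not limit a transient phase, which is what a steep potential would have to provide today.

In this paper we derive inequalities that hold at every instant, with explicit control of the initial conditions. They turn the grid result of Ref. [5] into a theorem and extend it to general steep potentials, several fields and unrestricted negative curvature. They also give an observational test of this entire class, and a proof for inflation in place of the qualitative argument of Ref. [5]. We do not tighten the likelihood limits on the pure exponential. Every new number below comes from evaluating a closed formula.

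Section II defines the potentials we consider. In Sec. III A we bound the field velocity from below, and in Secs. III B and III C we deduce limits on late-time acceleration and on inflation. Section IV A constructs the curvature-independent test, and Sec. IV B applies it to data. Our conclusions are in Sec. V.

## II. String theory and steep potentials

We set $M_{\rm Pl}=c=1$. The strong de Sitter conjecture [2] states that, in four dimensions, positive potentials in asymptotic regions of moduli space satisfy

$$\|\nabla V\|\ge\sqrt2\,V. \tag{1}$$

We consider minimally coupled scalars on a product field space $\mathbb R\times\mathcal M$. Here $\mathcal M$ is any Riemannian manifold, possibly a point, and $\phi$ is the canonical coordinate on $\mathbb R$. Our only assumption on the potential is that, along the trajectory,

$$-\partial_\phi V\ \ge\ \lambda V\ \ge\ 0. \tag{2}$$

If this holds for some $\lambda$, it also holds for all smaller values. Two important families satisfy it.

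The first consists of all single-field potentials with $V>0$ and $|V'|\ge\lambda V$. Since $V'$ cannot vanish, Eq. (2) holds after a choice of sign for $\phi$.

The second consists of the sums

$$V=\sum_A V_A\,e^{-\vec\lambda_A\cdot\vec\phi},\qquad V_A\ge0,$$

on a flat field space, when the convex hull of the $\vec\lambda_A$ lies at distance at least $\lambda$ from the origin. Let $\hat n$ point to the nearest point of the hull. Then $\hat n\cdot\vec\lambda_A\ge\lambda$ for every $A$, and $\phi=\hat n\cdot\vec\phi$ satisfies Eq. (2). This is the usual convex-hull criterion for Eq. (1) [14,16]. The $V_A$ may depend arbitrarily on further fields in $\mathcal M$.

We do not cover axions whose decay constants depend on $\phi$, or direct couplings to dark matter. Sufficiently strong kinetic couplings are known to allow acceleration on steep potentials [17].

## III. How much can curvature rescue?

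### A. Dynamical system and a bound on the field velocity

Let $K\ge\dot\phi^2$ be the squared speed in field space, so that the total scalar energy density is $\rho_\phi=K/2+V$. We collect all other sources, including curvature, in a background with density $\rho_b$ and pressure $P_b$. For an expanding universe,

$$3H^2=\rho_\phi+\rho_b,\qquad -2\dot H=K+\rho_b+P_b,$$

$$\dot\rho_\phi=-3HK,\qquad \ddot\phi+3H\dot\phi=-\partial_\phi V. \tag{3}$$

We assume

$$\rho_b\ge0,\qquad -\rho_b/3\le P_b\le\rho_b. \tag{4}$$

This includes matter, radiation and negative curvature, which has $\rho_k=-3k/a^2$ and $P_k=-\rho_k/3$.

It also includes anisotropic curvature. In Bianchi models other than type IX, the spatial scalar curvature satisfies ${}^{(3)}\!R\le0$ [18]. With $a$ the mean scale factor and $\sigma^2=\sigma_{ij}\sigma^{ij}/2$, the geometry adds $\sigma^2-{}^{(3)}\!R/2$ to $\rho_b$ and $\sigma^2+{}^{(3)}\!R/6$ to $P_b$. These terms respect Eq. (4).

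Writing $\Omega_j=\rho_j/3H^2$ and $p=\dot\phi/H$, we have

$$\epsilon\equiv-\frac{\dot H}{H^2}=1+q=\tfrac32(1+w_{\rm eff})\ \ge\ \tfrac12p^2+\Omega_b. \tag{5}$$

Strong acceleration therefore requires both $p$ and $\Omega_b$ to be small. We now show that the scalars cannot come to dominate without building up $p$.

We use the integrated form of the field equation, familiar from studies of thawing [19], together with the variables

$$U=\tfrac13a^6\rho_\phi,\qquad W=\tfrac13a^6\rho_b,\qquad \Pi=a^3\dot\phi .$$

The first Friedmann equation reads $a^3H=\sqrt{U+W}$. Equations (2)–(4) give

$$\dot U=2a^6HV\ge0,\qquad \dot W=a^6H(\rho_b-P_b)\ge0,$$

$$\dot\Pi\ \ge\ \lambda a^3V=\frac{\lambda\,\dot U}{2\sqrt{U+W}}. \tag{6}$$

The potential and the other fields have dropped out of the last inequality.

Fix a time $t$ and any earlier time $t_i$. The initial data will enter only through

$$u=\Big(\frac{a_i}{a}\Big)^3\sqrt{\frac{\rho_\phi(t_i)}{3H^2(t)}},\qquad \eta=(\lambda+\sqrt6)\,u. \tag{7}$$

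If $\rho_\phi\le\rho_m$ at $t_i$, then $u^2\le\Omega_m(t)\,(a_i/a)^3$. Merely requiring the scalars not to exceed matter at redshift $1000$ thus gives $u<3.2\times10^{-5}$ today. We call the limit $u\to0$ a *quiet past*.

Choose units with $a=H=1$ at time $t$. At that time $U=\Omega_\phi$, $W=\Omega_b$ and $\Pi=p$, while $U(t_i)=u^2$. Since $\dot\phi^2\le2\rho_\phi$, we have $\Pi(t_i)\ge-\sqrt6\,u$, whichever way the field initially moves. Hence

$$p\ \ge\ -\sqrt6\,u+\lambda\int_{t_i}^{t}\frac{\dot U\,dt'}{2\sqrt{U+W}}. \tag{8}$$

Throughout the integral, $W\le\Omega_b$ and $\dot U\ge0$. The integral is therefore at least $1-\sqrt{u^2+\Omega_b}$, which gives

$$\boxed{\,p\ \ge\ \lambda\big(1-\sqrt{\Omega_b}\big)-\eta\,} \tag{9}$$

for every background obeying Eq. (4).

We can do better for an isotropic universe with matter, radiation and $\Omega_k\ge0$. In that case $W(a)=\Omega_ka^4+\Omega_ma^3+\Omega_ra^2$, with the density parameters evaluated at $t$.

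Since $\rho_\phi$ never increases, $U\ge\Omega_\phi a^6$ at all earlier times. Setting $U=\Omega_\phi b^6$, we have $a\le b\le1$, and so $W(a)\le W(b)$. We make this replacement in Eq. (8) and extend the integral down to $U=0$. The added piece is at most $\int_0^{u^2}dU/(2\sqrt U)=u$. Therefore

$$\boxed{\,p\ \ge\ \lambda F-\eta\,},\qquad 
F=3\Omega_\phi\int_0^1\frac{b^2\,db}{\sqrt{\Omega_\phi+\Omega_kb^{-2}+\Omega_mb^{-3}+\Omega_rb^{-4}}}. \tag{10}$$

For a flat universe without radiation,

$$F=1-\frac{1-\Omega_\phi}{\sqrt{\Omega_\phi}}\,\operatorname{artanh}\sqrt{\Omega_\phi}.$$

With a quiet past, $1+w_\phi\ge\lambda^2F^2/(3\Omega_\phi)$. The right-hand side is the Scherrer–Sen formula [11]. It was derived as an approximation for nearly flat potentials, but we see that it is a rigorous lower bound for steep ones.

Little is lost in this bound. At $\Omega_\phi=0.685$ and $\lambda=\sqrt2$, it gives $1+w_\phi\ge0.295$, while the numerical exponential solution has $0.3125$ [13]. At the same density, acceleration requires $\lambda<1.87$ throughout our class. For the exponential alone, Ref. [13] gives the approximate analytic limit $1.94$, and the numerical limit is $1.77$ [6].

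We will need two elementary forms of Eq. (10). Apply Jensen's inequality to $x^{-1/2}$, first with the probability measure $4b^3db$ and then with $\tfrac92b^{7/2}db$. This gives

$$F\ \ge\ \frac{\tfrac34\Omega_\phi}{\sqrt{\tfrac23\Omega_\phi+\Omega_k+\tfrac43\Omega_m+2\Omega_r}}, \tag{11}$$

$$F\ \ge\ \frac{\tfrac23\Omega_\phi}{\sqrt\Delta},\qquad \Delta=\tfrac35\Omega_\phi+\tfrac9{11}\Omega_k+\Omega_m+\tfrac97\Omega_r. \tag{12}$$

### B. Strength of accelerating phases

*General backgrounds.* Equation (9), the Cauchy–Schwarz inequality and Eq. (5) give

$$\lambda-\eta\ \le\ p+\lambda\sqrt{\Omega_b}\ \le\ \sqrt{(2+\lambda^2)\,\epsilon}.$$

With a quiet past, it follows that at all times

$$\boxed{\,q\ \ge\ -\frac{2}{2+\lambda^2}\,}. \tag{13}$$

For $\lambda\ge\sqrt2$ this means $w_{\rm eff}\ge-2/3$. No amount of negative curvature, isotropic or not, can produce $w_{\rm eff}=-0.7$.

Equation (13) is optimal under the assumptions (2) and (4). To see this, take one field with an exponential potential, released from rest with small $U$, in a background with $P_b=\rho_b$. Then $W$ is constant and Eq. (6) is an equality. Writing $s=\sqrt{\Omega_b}$, we find $0\le p\le\lambda(1-s)$, with the upper value approached as $u\to0$.

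As long as $s\ge s_*\equiv\lambda^2/(2+\lambda^2)$, we have $p^2\le2(1-s)\le2\Omega_\phi$. With $N=\ln a$, this gives

$$\frac{d\ln U}{dN}=6-\frac{p^2}{\Omega_\phi}\ge4,$$

so the solution reaches $s_*$. At that point, let the background switch to $P_b=-\rho_b/3$ over an arbitrarily short time. Then $\epsilon$ comes arbitrarily close to

$$\tfrac12\lambda^2(1-s_*)^2+s_*^2=\frac{\lambda^2}{2+\lambda^2},$$

which saturates Eq. (13).

*Matter, radiation and curvature.* Realistic backgrounds allow less acceleration. Suppose that $\delta\equiv-q>0$, and define

$$v=1-\Omega_k-\tfrac32\Omega_m-2\Omega_r.$$

Equation (3) gives $p^2\le2(v-\delta)$, so $\delta\le v\le\Omega_\phi$. The expression under the square root in Eq. (11) is at most $\tfrac23\Omega_\phi+1-v$. The resulting bound increases with $\Omega_\phi$, so

$$F\ge f(v)\equiv\frac{3v}{4\sqrt{1-v/3}}.$$

Next, the identity

$$(3-\delta)^2v^2-12\delta(v-\delta)(3-v)=\big[(3+\delta)v-6\delta\big]^2$$

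shows that

$$2(v-\delta)\le\lambda_\delta^2f(v)^2,\qquad \lambda_\delta\equiv\frac{2\sqrt2\,(3-\delta)}{9\sqrt\delta}.$$

Thus $\lambda f(v)-\eta\le p\le\lambda_\delta f(v)$. Since $f(v)\ge f(\delta)$, we conclude that

$$\lambda\ \le\ \lambda_\delta+\frac{\eta}{f(\delta)}. \tag{14}$$

For a quiet past, solving for $\delta$ gives

$$\boxed{\,q\ \ge\ -\frac{32}{\big(3\lambda+\sqrt{9\lambda^2+32/3}\big)^2}\,} \tag{15}$$

for all values of $\Omega_k\ge0$, $\Omega_m$ and $\Omega_r$.

At $\lambda=\sqrt2$ this is $q\ge-0.348$, or $w_{\rm eff}\ge-0.565$. At $\lambda=1.6$ it is $w_{\rm eff}\ge-0.523$, which explains the limiting value of about $-0.5$ seen in the scan of Ref. [5]. Conversely, $w_{\rm eff}\le-0.7$ requires $\lambda<1.04$.

Equation (15) implies $-q<8/(9\lambda^2)$, and this scaling is correct. Take an exponential with $\lambda>1$ in a purely curvature-filled background, released from rest with small $\Omega_\phi$. Then $p\ge0$, and

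$$q=\tfrac12p^2-\Omega_\phi,\qquad \frac{d\Omega_\phi}{dN}=-2q\,\Omega_k,\qquad \frac{dp}{dN}=(q-2)p+\lambda(2-q-2\Omega_k).$$

On the line $p=\lambda\Omega_\phi$ these give $d(\lambda\Omega_\phi-p)/dN=-\lambda q\,\Omega_k$. So $p\le\lambda\Omega_\phi$ is preserved during acceleration. It implies $q\le-\Omega_\phi/2$ until $\Omega_\phi$ reaches $1/\lambda^2$, at which point $-q\ge1/(2\lambda^2)$.

*Arbitrary initial data.* Equation (14) also identifies the trajectories that do accelerate strongly. Suppose that Eq. (2) holds with $\lambda=\sqrt2$ and that $w_{\rm eff}\le-0.7$ today. Then $\delta\ge0.55$, so $\lambda_\delta<1.039$ and $f(\delta)>0.456$. Equation (14) forces $u>0.0442$ for every choice of $t_i$. Since $\Omega_{m,0}\le2\epsilon/3\le0.3$, Eq. (7) gives

$$\frac{\rho_\phi(z)}{\rho_m(z)}=\frac{u^2(1+z)^3}{\Omega_{m,0}}>0.0065\,(1+z)^3. \tag{16}$$

The scalars exceed matter at every redshift $z\ge4.4$. This proves, for the whole class, the incompatibility between strong acceleration and an extended matter era found numerically in Ref. [5].

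### C. Inflation

The useful measure of inflation is the growth of the comoving Hubble rate, $g=aH/(a_iH_i)$. We bound it for arbitrary initial data and any background obeying Eq. (4).

That condition makes $a^2\rho_b$ nonincreasing, so $\sqrt{\Omega_b}\le\sqrt{\Omega_{b,i}}/g$. Equation (7) gives $u\le\sqrt{\Omega_{\phi,i}}/g$. Since $\Omega_{b,i}+\Omega_{\phi,i}=1$, Eq. (9) becomes

$$p\ge\lambda-\frac Ag,\qquad A=\sqrt{\lambda^2+(\lambda+\sqrt6)^2}.$$

Now count $e$-folds $N$ from $t_i$, so that $dg/dN=-qg$. By Eq. (5), $g$ can grow only while $p<\sqrt2$. For $\lambda>\sqrt2$, it therefore never exceeds $A/(\lambda-\sqrt2)$.

At $\lambda=\sqrt2$, we use $p^2\ge2\sqrt2\,p-2$ to obtain $-q\le\sqrt2A/g$. Hence $dg/dN\le\sqrt2A<6$. In summary,

$$g\le\frac{A}{\lambda-\sqrt2}\quad(\lambda>\sqrt2),\qquad g\le1+6N\quad(\lambda\ge\sqrt2). \tag{17}$$

For $\lambda=1.6$, even eternal acceleration gives $g<24$.

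In the marginal case, note that $H/H_i=ge^{-N}$. The Hubble rate can fall by at most a factor $e^{100}$ between the Planck scale and nucleosynthesis. Then $N\le100+\ln(1+6N)$, so $N<107$ and $g<650$. Solving the horizon problem requires $g\gtrsim10^7$, even for reheating at the MeV scale. These conclusions use no assumption about perturbations or slow roll.

## IV. Cosmological constraints

### A. Curvature-independent analysis of the expansion history

The value $w_{\rm eff}\simeq-0.7$ is inferred within $\Lambda$CDM and is not measured directly. An observational exclusion should instead use $H(z)$ over a finite range of redshift. For an isotropic universe, define

$$M=\Omega_{m,0}H_0^2(1+z)^3,\qquad Y=H^2-M,\qquad R=Y/M.$$

For $0\le\lambda\le\sqrt2$, set

$$Q(z)=Y\,(1+\beta R)^\gamma,\qquad \kappa=\frac{4\lambda^2}{9},\quad \beta=\frac35-\frac\kappa3,\quad \gamma=\frac{\kappa}{3\beta}. \tag{18}$$

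At $\lambda=\sqrt2$ we have $\beta=41/135$ and $\gamma=40/41$. Steeper potentials are covered by this case.

We claim that, with a quiet past and for every $\Omega_k\ge0$,

$$\boxed{\,\frac{dQ}{dz}\ge0\quad\text{wherever}\quad\Omega_m(z)\ge\frac27\,}. \tag{19}$$

For $\lambda=0$, this is the null-energy test of Ref. [20], which is closely related to the $Om$ diagnostic [21]. The new feature is the factor that measures steepness.

To prove the claim, let $\Omega_D=1-\Omega_m$ and

$$\theta=\frac{\Omega_D}{1-2\Omega_D/5}=\frac{R}{1+3R/5}.$$

The condition $\Omega_m\ge2/7$ is equivalent to $\theta\le1$. Equations (10) and (12) give $p^2\ge\kappa\,\Omega_\phi^2/\Delta$. Using $(\Omega_\phi-\theta\Delta)^2\ge0$ and $\Omega_\phi=\Omega_D-\Omega_k-\Omega_r$, we find

$$\frac{\Omega_\phi^2}{\Delta}\ \ge\ 2\theta\Omega_\phi-\theta^2\Delta
=\theta\Omega_D-\Big(2\theta+\tfrac{12}{55}\theta^2\Big)\Omega_k-\Big(2\theta+\tfrac{24}{35}\theta^2\Big)\Omega_r.$$

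Equation (3) gives $2\epsilon-3\Omega_m\ge p^2+2\Omega_k+3\Omega_r$. Since $\kappa\le8/9$ and $\theta\le1$,

$$2\epsilon-3\Omega_m\ \ge\ \kappa\theta\,\Omega_D+\Big(2-\tfrac{976}{495}\Big)\Omega_k+\Big(3-\tfrac{752}{315}\Big)\Omega_r\ \ge\ \kappa\theta\,\Omega_D. \tag{20}$$

This is where curvature drops out. Replacing scalar energy by curvature lowers the bound on $p^2$, but curvature adds at least as much to $2\epsilon$ directly.

Now put $\ell=\ln(1+z)$ and $\Gamma=d\ln Y/d\ell=(2\epsilon-3\Omega_m)/\Omega_D$. Equation (20) says that $\Gamma\ge\kappa\theta$. Using $d\ln R/d\ell=\Gamma-3$, $\beta\gamma=\kappa/3$ and $\beta(1+\gamma)=3/5$, we obtain

$$\frac{d\ln Q}{d\ell}=\frac{1+3R/5}{1+\beta R}\,(\Gamma-\kappa\theta)\ge0, \tag{21}$$

as claimed. The proof uses only $0\le P_r\le\rho_r/3$, so massive neutrinos may be included in $\rho_r$.

Equation (19) places a ceiling on the Hubble distance $D_H=1/H$. Fix $M(z)$ and a trial value $\bar H_0$ with $M(0)/\bar H_0^2\ge2/7$. Let $\bar H(z)$ be the curve of constant $Q$ that starts from $\bar H_0$.

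Along this curve $R$ decreases with $z$, so $\Omega_m\ge2/7$ on it and everywhere below it. Since $Q$ increases with $H$ at fixed $z$, Eq. (19) prevents a solution from crossing the curve from above. Therefore

$$H_0\ge\bar H_0\quad\Longrightarrow\quad D_H(z)\le1/\bar H(z)\quad\text{for all }z\ge0. \tag{22}$$

The correction for finite $u$ is small. Because $F\le\Omega_\phi\le\Omega_D$, Eq. (10) gives $p^2\ge\lambda^2F^2-2\lambda\eta\,\Omega_D$. The prefactor in Eq. (21) is below $2$, so $d\ln Q/d\ell\ge-4\lambda\eta$. If $\rho_\phi\le\rho_m$ at $z=1000$, integrating up to $z=2.33$ weakens the bound on $Q$ by less than $0.3\%$. We neglect this below.

### B. Comparison with data and the Hubble constant

Quintessence is known to lower the inferred Hubble constant [22]. Equation (22) turns this tendency into an upper limit.

We use all six DESI DR2 measurements of $D_H/r_d$, where $r_d$ is the sound horizon at the drag epoch [23]. As in the DESI likelihood, different bins are treated as independent. Radial distances contain no geometric curvature factor, so no prior on the size of $\Omega_k$ is needed.

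We assume standard physics before recombination, with the scalars negligible at that time. The compressed cosmic microwave background prior of Ref. [23] was obtained independently of the late-time expansion [24]. It gives $\Omega_{m,0}h^2=0.1421\pm0.0012$, where $H_0=100h\ {\rm km\,s^{-1}Mpc^{-1}}$, and corresponds to

$$r_d=147.43\ {\rm Mpc}\ (\pm0.2\%),\qquad \mu\equiv M(0)\,r_d^2=3.436\times10^{-4}\ (\pm0.6\%).$$

Table I lists the ceilings for $\lambda=\sqrt2$. Each follows by solving Eq. (18) for $Y$ at fixed $Q$.

**Table I.** Measured $D_H/r_d$, and the largest values allowed for $\lambda\ge\sqrt2$ and $\Omega_k\ge0$. The trial values $\bar H_0$ are in ${\rm km\,s^{-1}Mpc^{-1}}$.

| $z$ | Measured | Weight $n_j$ | $\bar H_0=63$ | $\bar H_0=65$ | $\bar H_0=68$ |
|---|---|---|---|---|---|
| 0.510 | $21.863\pm0.425$ | 0.5 | 22.530 | 22.021 | 21.277 |
| 0.706 | $19.455\pm0.330$ | 0.5 | 19.880 | 19.498 | 18.929 |
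| 0.934 | $17.641\pm0.193$ | 0.6 | 17.302 | 17.031 | 16.619 |
| 1.321 | $14.176\pm0.221$ | 0.3 | 13.889 | 13.737 | 13.500 |
| 1.484 | $12.817\pm0.516$ | 0.1 | 12.738 | 12.618 | 12.429 |
| 2.330 | $8.632\pm0.101$ | 0.2 | 8.572 | 8.533 | 8.470 |
| $10^4\,Q\,r_d^2$ | | | 9.419 | 10.723 | 12.886 |
| $S$ | | | 0.15 | 2.48 | 5.98 |

Let $d_j\pm\sigma_j$ be the measurements and $\bar d_j$ the ceilings, and define

$$S=\sum_j n_j\,\frac{d_j-\bar d_j}{\sigma_j},\qquad n_j\ge0,\quad\sum_jn_j^2=1. \tag{23}$$

The weights are rounded values of each bin's sensitivity to $\bar H_0$. They do not depend on the measured central values. By Eq. (22), in any model of our class with $H_0\ge\bar H_0$, the statistic $S$ has unit variance and nonpositive mean.

The table gives $S\simeq(\bar H_0-62.9)/0.86$. Near the limit, $\partial S/\partial\ln\mu\simeq38$ and $\partial S/\partial\ln r_d\simeq73$. The calibration errors therefore contribute less than $0.4$ to the uncertainty of $S$, whatever their correlation. We obtain

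$$\boxed{\,H_0\le62.9\pm0.9\ {\rm km\,s^{-1}Mpc^{-1}}\qquad(\lambda\ge\sqrt2,\ \Omega_k\ge0)\,}, \tag{24}$$

or $H_0<64.4$ at 95% confidence. No supernova data enter this limit.

We can compare it with three determinations, all in the same units.

- The cosmographic inverse distance ladder gives $67.98\pm0.69$ [25], which is $4.4\sigma$ higher. This figure is only indicative, since that analysis shares the DESI data and assumes a smooth distance–redshift relation.
- The tip of the red giant branch gives $70.39\pm1.94$ [26], which is $3.5\sigma$ higher.
- Cepheids give $73.04\pm1.04$ [27], which is $7.3\sigma$ higher.

The two local ladders extrapolate from $z\simeq0.05$ using $q_0\simeq-0.55$, whereas the limiting curve has $q_0\simeq-0.22$. Allowing for this difference reduces the gap by about $0.5\ {\rm km\,s^{-1}Mpc^{-1}}$, leaving $3.3\sigma$ and $6.9\sigma$.

The conflict is distinct from the usual Hubble tension. For $\bar H_0=68$, the same statistic is $S=-1.2$ at $\lambda=0$, compared with $S=6.0$ at $\lambda=\sqrt2$.

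## V. Conclusions

We have bounded the acceleration that negative curvature can extract from a steep runaway potential. The mechanism is contained in Eq. (6): the scalars cannot grow to dominance without acquiring a definite momentum, whatever the shape of the potential or the motion of the other fields.

After a quiet past, this gives the optimal bound $q\ge-2/(2+\lambda^2)$ for general backgrounds. With matter, radiation and curvature, it gives $w_{\rm eff}\ge-0.565$ for $\lambda\ge\sqrt2$. A solution that reaches $w_{\rm eff}\le-0.7$ has more scalar energy than matter at all $z\ge4.4$. During inflation, the same potentials increase $aH$ at most linearly in the number of $e$-folds.

The monotonic function $Q(z)$ tests all of these late-time models at once. With current radial distances and the standard calibration, it requires $H_0\le62.9\pm0.9\ {\rm km\,s^{-1}Mpc^{-1}}$. The failure of curvature-assisted quintessence found in Ref. [5] therefore cannot be repaired by reshaping the runaway potential, adding further positive steep exponentials that respect the convex-hull condition, choosing the initial velocity, or allowing more negative curvature.

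A viable model obeying the strong de Sitter conjecture must leave the class studied here. The possibilities include field-dependent kinetic couplings, couplings to dark matter, potentials without a common runaway direction, positive curvature, and nonstandard physics before recombination. Our results do not exclude these.

## References

[1] A. G. Riess et al., arXiv:astro-ph/9805201; S. Perlmutter et al., arXiv:astro-ph/9812133.

[2] G. Obied, H. Ooguri, L. Spodyneiko and C. Vafa, arXiv:1806.08362; T. Rudelius, arXiv:2101.11617.

[3] R. J. van den Hoogen, A. A. Coley and D. Wands, arXiv:gr-qc/9901014.

[4] P. Marconnet and D. Tsimpis, arXiv:2210.10813; D. Andriot, D. Tsimpis and T. Wrase, arXiv:2309.03938.

[5] G. Alestas, M. Delgado, I. Ruiz, Y. Akrami, M. Montero and S. Nesseris, arXiv:2406.09212.

[6] D. Andriot, S. Parameswaran, D. Tsimpis, T. Wrase and I. Zavala, arXiv:2405.09323.

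[7] S. Bhattacharya et al., arXiv:2405.17396.

[8] Y. Akrami, G. Alestas and S. Nesseris, arXiv:2504.04226.

[9] D. Gallego and J. B. Orjuela-Quintana, arXiv:2603.18341.

[10] P. Agrawal, G. Obied, P. J. Steinhardt and C. Vafa, arXiv:1806.09718.

[11] R. J. Scherrer and A. A. Sen, arXiv:0712.3450.

[12] S. del Campo, V. H. Cárdenas and R. Herrera, arXiv:1010.2477.

[13] N. Maki and K. Kohri, arXiv:2605.05122.

[14] G. Shiu, F. Tonioni and H. V. Tran, arXiv:2306.07327.

[15] D. Andriot, arXiv:2410.17182.

[16] M. Etheredge, D. Lüst and T. Rudelius, arXiv:2609.03001.

[17] M. Cicoli, G. Dibitetto and F. G. Pedro, arXiv:2007.11011; Y. Akrami, M. Sasaki, A. R. Solomon and V. Vardanyan, arXiv:2008.13660.

[18] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[19] R. N. Cahn, R. de Putter and E. V. Linder, arXiv:0807.1346.

[20] A. A. Sen and R. J. Scherrer, arXiv:astro-ph/0703416.

[21] V. Sahni, A. Shafieloo and A. A. Starobinsky, arXiv:0807.3548.

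[22] A. Banerjee et al., arXiv:2006.00244.

[23] DESI Collaboration, arXiv:2503.14738.

[24] P. Lemos and A. Lewis, arXiv:2302.12911.

[25] J. A. Nájera, I. Banik and H. Desmond, arXiv:2610.23657.

[26] W. L. Freedman et al., arXiv:2408.06153. We have added the quoted errors in quadrature.

[27] A. G. Riess et al., arXiv:2112.04510.
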